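\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}[1]{\medskip\noindent{\em #1}}

\begin{document}

\title{Hamming Balls Are the Largest Cross-Intersecting Families of Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $S_p$ be the set of vectors $x$ of length $n$ with $x_i\in\{1,\dots,p_i\}$. Families $A,B\subseteq S_p$ are {\em $r$-cross-intersecting} if each vector of $A$ agrees with each vector of $B$ in at least $r$ coordinates. Pach and Tardos conjectured that $|A|\cdot|B|$ is always maximized by two Hamming balls, and by nothing else when all $p_i\ge3$. We prove this conjecture for all $n$, $r$ and $p$. For $r\ge2$, we list the extremal pairs also when some $p_i$ equal $2$; there is just one construction besides balls. As consequences, we obtain a two-family version of the diametric theorem of Ahlswede and Khachatrian, and we confirm a conjecture of Lee, Siggers, and Tokushige on biased measures for every bias up to $1/3$.
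\end{abstract}

\section{Introduction}

The line of research opened by the Erd\H os-Ko-Rado theorem~\cite{EKR} asks how large a family can be if any two of its members have $r$ elements in common. For words over an alphabet of size $q$, the answer was conjectured by Frankl and F\"uredi~\cite{FF}, and established by Ahlswede and Khachatrian~\cite{AK98} and by Frankl and Tokushige~\cite{FT}: a suitable Hamming ball is the largest. This paper solves the corresponding problem for two families, with an arbitrary alphabet in each coordinate.

Write $[n]=\{1,\dots,n\}$. A {\em size vector} is a sequence of integers $p=(p_1,\dots,p_n)$, which we always arrange so that $2\le p_1\le\dots\le p_n$. Put $S_p=[p_1]\times\dots\times[p_n]$, and call a coordinate $i$ {\em binary} if $p_i=2$. Two families $A,B\subseteq S_p$ are {\em $r$-cross-intersecting} if any $x\in A$ and $y\in B$ agree in at least $r$ coordinates. Such a pair is {\em maximal} if $|A|\cdot|B|$ is as large as possible. Let $d_T(x,y)$ count the coordinates in $T\subseteq[n]$ where $x$ and $y$ differ. The family $\{x : d_T(x,c)\le k\}$ is the {\em ball} of radius $k$ around $c$ in the coordinates $T$. Two balls with the same $T$ and $c$, whose radii add up to $|T|-r$, are $r$-cross-intersecting. We call them a {\em ball pair} on $T$.

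\head{Conjecture 1} (Pach and Tardos~\cite[Conjecture~3]{PT}){\bf.} {\em For every size vector $p$ and every $1\le r\le n$, some maximal $r$-cross-intersecting pair in $S_p$ consists of two balls. If no coordinate is binary, every maximal pair does.}

\medskip
For $p=(q,\dots,q)$ with $q\ge r+2$, Moon~\cite{Mo} showed that one should fix $r$ coordinates, that is, take balls of radius $0$. The resulting bound holds for $q=r+1$ as well. After partial results in~\cite{FLST,PT}, this is now known for every $r$; see Wu and Feng~\cite{WF}. Matsumoto and Tokushige~\cite{MT} treated the case $q=2$, in the language of set systems. For general size vectors, Pach and Tardos~\cite{PT} settled the case $r=1$ (see also Borg~\cite{Bo}), including all cases of equality. They also verified the conjecture when $p_1>r+1$, when $p_1=r+1\ge5$, and when $p_1$ is at least a certain function of the form $r/2+o(r)$. These results do not reach a fixed alphabet size $q\ge3$ with large $r$, where the optimal radii grow with $r$.

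We prove the conjecture in full and find all maximal pairs. Since the case $r=1$ is known, {\em we assume $2\le r\le n$ from now on}.

Put $w_i=p_i-1$. Let $e_k(t)$ be the $k$th elementary symmetric polynomial of $w_1,\dots,w_t$, and let $E_k(t)=e_0(t)+\dots+e_k(t)$. For $r\le t\le n$, define
$$V_t=\frac{E_{\lfloor (t-r)/2\rfloor}(t)\,E_{\lceil (t-r)/2\rceil}(t)}{\prod_{i\le t}(1+w_i)^2}.$$
We say that $t$ is a {\em best order} if it maximizes $V_t$. A ball pair on $T$ is {\em standard of order $t$} if $|T|=t$, the radii differ by at most $1$, and $w_i\le w_j$ for all $i\in T$, $j\notin T$. For such a pair, $|A|\cdot|B|=V_t|S_p|^2$.

One more construction is needed. Let $t=r+2h$ with an integer $h\ge0$, and suppose that there are exactly $t+1$ binary coordinates. Choose two of them, $y$ and $z$, and let $T'$ consist of the other $t-1$. With $[\cdot]$ denoting the truth value of a statement, the families
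$$\{x : d_{T'}(x,c)+[x_y\ne x_z]\le h\},\qquad \{x : d_{T'}(x,c)+[x_y=x_z]\le h\},$$
taken in either order, form a {\em twisted pair of order $t$}. They are $r$-cross-intersecting. Indeed, if one of the two brackets is $1$, we find $r$ agreements in $T'$. Otherwise, we find $r-1$ in $T'$ and one in $\{y,z\}$. The product of their sizes is again $V_t|S_p|^2$. The smallest twisted pair, with $n=3$ and $r=2$, appears in~\cite{PT}.

\head{Theorem 2.} {\em Let $p$ be a size vector. Every $r$-cross-intersecting pair $A,B\subseteq S_p$ satisfies
$$|A|\cdot|B|\le|S_p|^2\max_{r\le t\le n}V_t.$$
Equality holds if and only if $(A,B)$ is a standard or a twisted pair of a best order. In particular, Conjecture~1 is true.}

\medskip
For equal alphabets, the best orders can be given explicitly.

\head{Corollary 3.} {\em Let $p=(q,\dots,q)$ with $q\ge3$, and let $h=\lfloor(r-1)/(q-2)\rfloor$. If $n\ge r+2h$, then every $r$-cross-intersecting pair satisfies
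$$|A|\cdot|B|\le\Big(q^{n-r-2h}\sum_{i=0}^h\binom{r+2h}{i}(q-1)^i\Big)^2.$$
Equality holds if and only if $A=B$ is a ball of radius $h$ in $r+2h$ coordinates or, when $q-2$ divides $r-1$, a ball of radius $h-1$ in $r+2h-2$ coordinates. If $n<r+2h$, every best order is $n-1$ or $n$.}

\medskip
We deduce these results from a theorem on sets. Given real {\em weights} $1\le w_1\le\dots\le w_n$, put $w(a)=\prod_{i\in a}w_i$ for $a\subseteq[n]$, and $w(\cA)=\sum_{a\in\cA}w(a)$ for $\cA\subseteq2^{[n]}$. A pair $\cA,\cB\subseteq2^{[n]}$ is {\em admissible} if $|a\cup b|\le n-r$ for all $a\in\cA$, $b\in\cB$. It is {\em optimal} if it maximizes $w(\cA)w(\cB)$ among admissible pairs. In this setting a ball pair on $T$ consists of $\{a:|a\cap T|\le k\}$ and $\{b:|b\cap T|\le l\}$, where $k,l\ge0$ and $k+l=|T|-r$. Standard pairs and best orders are defined as before.

\head{Theorem 4.} {\em If every weight is equal to $1$ or is at least $2$, then the optimal pairs are precisely the standard ball pairs of a best order.}

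\medskip
For a family $\mathcal F\subseteq2^{[n]}$, let $\mu_\theta(\mathcal F)=\sum_{F\in\mathcal F}\theta^{|F|}(1-\theta)^{n-|F|}$.

\head{Corollary 5.} {\em Let $0<\theta\le1/3$ and $h=\lfloor(r-1)\theta/(1-2\theta)\rfloor$. If $|F\cap G|\ge r$ for all $F\in\mathcal F$ and $G\in\mathcal G$, then
$$\mu_\theta(\mathcal F)\mu_\theta(\mathcal G)\le\Big(\sum_{i=0}^h\binom{r+2h}{i}(1-\theta)^i\theta^{r+2h-i}\Big)^2.$$}

Lee, Siggers, and Tokushige~\cite{LST} conjectured this for all $\theta<1/2$, and proved it for $r\ge200$ and $1/(r+1)\le\theta\le2/(r+3)$. The range $\theta\le1/(r+1)$ is covered by~\cite{FLST,TT,WF}. Our proof does not treat weights strictly between $1$ and $2$, so it leaves their conjecture open for $1/3<\theta<1/2$. No such weights arise from size vectors.

The proof of Theorem~4 looks at the longest initial segment $[m]$ in which an optimal pair is symmetric. If $m<n$, an exchange argument shows that the ratios $e_{k+1}(m)/e_k(m)$ are small near the middle value $k=(m-r)/2$. But when these ratios are small, a ball pair on $[m]$ or $[m+1]$ is better than the given pair. The exchanges come from the generating set and pushing-pulling methods of Ahlswede and Khachatrian~\cite{AK97,AK99}; see Filmus~\cite{Fi} for weighted versions. The first of these methods was applied to products by Zhang and Wu~\cite{ZW} and by Wu and Feng~\cite{WF}.

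\section{Balls and shifts}

We write $a+x$ and $a-x$ for $a\cup\{x\}$ and $a\setminus\{x\}$. The first lemma compares ball pairs with one another. For integer weights, its first part is contained in~\cite[Theorem~4]{PT}.

\head{Lemma 6.} {\em
\begin{enumerate}
\item For $0\le k\le t$ we have $E_k(t)^2>E_{k-1}(t)E_{k+1}(t)$, where $E_{-1}=0$. Among the ball pairs with $|T|=t$, exactly the standard ones have the largest product of weights.
\item If $t=r+2h\le n-2$, then $V_{t+2}-V_t$ has the same sign as $e_{h+1}(t)-w_{t+1}w_{t+2}e_h(t)$.
\item If $t<n$, $t-r$ is odd, and $w_t=w_{t+1}$, then $V_t<\max(V_{t-1},V_{t+1})$.
\end{enumerate}}

\pf{Proof.} 1. By Newton's inequalities, the sequence $e_k=e_k(t)$ is log-concave. Summing $e_{k+1}e_{s-1}\le e_ke_s$ over $1\le s\le k$ gives $e_{k+1}E_{k-1}<e_kE_k$, which is equivalent to the stated inequality. Hence the radii should differ by at most $1$. Next, the weight of a ball of radius $k$, divided by $w(2^{[n]})$, is the probability that at most $k$ of some independent events occur, these having probabilities $w_i/(1+w_i)$ for $i\in T$. As $k<|T|$, this is strictly decreasing in each of these $w_i$.

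2. Pass from the ball of radius $h$ in $[t]$ to the ball of radius $h+1$ in $[t+2]$. Within $[t+2]$, we gain the $(h+1)$-subsets of $[t]$, and lose the sets formed by $t+1$, $t+2$, and $h$ elements of $[t]$.

3. Put $t=r+2h+1$, $v=w_t$, $D=E_h(t-1)$, and $\kappa=E_{h+1}(t-1)/D>1$. Then $X=E_{h+1}(t)=(\kappa+v)D$, and part~1 gives $Y=E_h(t)<(1+v/\kappa)D$. We have
$$V_{t-1}:V_t:V_{t+1}=(1+v)^4D^2:(1+v)^2XY:(X+vY)^2.$$
If $X>v^2Y$, then $(X+vY)^2-(1+v)^2XY=(X-Y)(X-v^2Y)>0$. Otherwise $\kappa<X/Y\le v^2$, and $XY<(\kappa+2v+v^2/\kappa)D^2<(1+v)^2D^2$. \qed

\medskip
If $t=r+2h$ and $w_1=\dots=w_{t+2}=v$, the sign in part~2 is that of
\begin{equation}\label{sign}
(r-1)-(h+1)(v-1).
\end{equation}
This is positive for $v=1$. Together with part~3, we obtain:

\smallskip\noindent
$(*)$ {\em If $t<n$ is a best order and $w_{t+1}=1$, then $t-r$ is even and exactly $t+1$ weights are equal to $1$.}

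\medskip
In an optimal pair, both families are nonempty, and each consists of all sets whose union with every member of the other has size at most $n-r$. So both are closed under taking subsets, and they are invariant under the same permutations of $[n]$. An element $x$ is {\em irrelevant} if $a\in\cA$ always implies $a+x\in\cA$; the same then holds for $\cB$, and conversely. Otherwise $x$ is {\em relevant}.

For disjoint $U,V\subseteq[n]$, the operation $\sigma_{U,V}$ replaces each member $a$ of a family satisfying $U\subseteq a$ and $a\cap V=\emptyset$ by $(a\setminus U)\cup V$, unless that set is already a member. For $x<y$, the {\em shift} $\sigma_{xy}=\sigma_{\{x\},\{y\}}$ does not decrease weights. Applied to both families, it preserves admissibility. Indeed, suppose that $a$ moves, $b$ stays, and their union grows. Then $x\in b$ and $y\notin b$, so $b-x+y\in\cB$, and the new union equals $a\cup(b-x+y)$.

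Thus finitely many shifts turn an optimal pair into an optimal pair that is {\em shifted}, that is, unchanged by all shifts. In a shifted family we may replace any element of a member by a larger element outside it.

To reverse shifts we use a connectivity argument, as in~\cite{PT,LST}. Join a $k$-subset and an $l$-subset of an $N$-element set if they are disjoint. For $N>k+l$, this {\em bipartite Kneser graph} is connected, because two $k$-sets differing in one element have a common neighbor.

\head{Lemma 7.} {\em If a shift turns an optimal pair into a ball pair, then the original pair is also a ball pair.}

\pf{Proof.} Let $\sigma_{xy}$ turn $(\cA,\cB)$ into a ball pair on $T$ with radii $k,l$. If $T$ contains both or neither of $x,y$, the shift has changed nothing. The case $y\in T$, $x\notin T$ is impossible, as then $\sigma_{xy}$ would change the balls. So let $x\in T$ and $y\notin T$.

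For $c\subseteq[n]-x-y$ with $|c\cap T|=k$, exactly one of $c+x$, $c+y$ lies in $\cA$; color $c$ with $x$ or $y$ accordingly. Using $\cB$, color in the same way the sets $d\subseteq[n]-x-y$ with $|d\cap T|=l$. Apart from these choices, the two families agree with the balls.

If $c\cap d\cap T=\emptyset$ and $c$ or $d$ contains $[n]\setminus(T+y)$, then $|c\cup d\cup\{x,y\}|=n-r+1$, so $c$ and $d$ have the same color. Hence, on each side, the color depends only on the trace on $T-x$, and disjoint traces on opposite sides get equal colors. Since $|T-x|>k+l$, all colors coincide. So $(\cA,\cB)$ is a ball pair on $T$ or on $T-x+y$. \qed

\section{Using exchanges: Proof of Theorem~4}

In Lemmas~8--10, $(\cA,\cB)$ is a shifted optimal pair for which $n$ is relevant. Suppose that one modification of the pair multiplies the two weights by $1+\rho\alpha$ and $1-\beta$, and another multiplies them by $1-\alpha$ and $1+\rho'\beta$. If both preserve admissibility, then optimality gives
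\begin{equation}\label{exch}
\rho\alpha(1-\beta)\le\beta,\qquad\rho'\beta(1-\alpha)\le\alpha.
\end{equation}
Let $\cA^0=\{a\subseteq[n-1]:a\in\cA\}$ and $\cA^1=\{a\subseteq[n-1]:a+n\in\cA\}$, and define $\cB^0,\cB^1$ likewise. The first assertion below is a form of~\cite[Lemma~9]{PT}, which goes back to Moon~\cite{Mo}. The exchange in the proof is the one used in~\cite{ZW,WF}.

\head{Lemma 8.} {\em We have $w(\cA^0)\ge w_n^2w(\cA^1)$ and $w(\cB^0)\ge w_n^2w(\cB^1)$. Moreover,
\begin{equation}\label{count}
\frac{n-r}{2}\,w_n^2\le1+\sum_{x<n}w_x.
\end{equation}}

\pf{Proof.} As $n$ is relevant, some $a\in\cA$ and $b\in\cB$ satisfy $|a\cup b\cup\{n\}|>n-r$. Any two such sets satisfy $a\in\cA^0\setminus\cA^1$, $b\in\cB^0\setminus\cB^1$, and $|a\cup b|=n-r$. They are disjoint, for otherwise we could replace a common element by $n$ in $a$. So $|a|+|b|=n-r$.

Fix two such sets, of sizes $k$ and $l$, say with $k\ge l$. Let $\cP$ consist of the $k$-sets in $\cA^0\setminus\cA^1$, and $\cQ$ of the $l$-sets in $\cB^0\setminus\cB^1$. By the previous paragraph, we may add all sets $a+n$ with $a\in\cP$ to $\cA$ if we delete $\cQ$ from $\cB$, and we may do the same with the roles reversed. Thus (\ref{exch}) holds with $\rho=\rho'=w_n$, $\alpha=w(\cP)/w(\cA)>0$, and $\beta=w(\cQ)/w(\cB)>0$. It yields $w_n(1-\min(\alpha,\beta))\le1$, that is, $\alpha,\beta\ge1-1/w_n$. Since $w(\cA)\ge w(\cP)+(1+w_n)w(\cA^1)$, we get
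\begin{equation}\label{pivot}
w(\cP)\ge(w_n^2-1)w(\cA^1).
\end{equation}
Adding $w(\cA^1)$ proves the assertion on $\cA^0$. The same argument applies to $\cB^0$.

If $k=0$, then $n=r$ and (\ref{count}) is trivial. Let $k\ge1$. For $x\in a\in\cP$, shiftedness gives $a-x\in\cA^1$. In particular, $w(\cA^1)>0$. As all weights are at least $1$,
$$k\,w(\cP)=\sum_{a\in\cP}\sum_{x\in a}w_x\,w(a-x)\le w(\cA^1)\Big(\sum_{x<n}w_x-(k-1)\Big).$$
By (\ref{pivot}), we obtain $kw_n^2\le1+\sum_{x<n}w_x$. Now use $k\ge(n-r)/2$. \qed

\medskip
Next we try to extend a symmetric initial segment by pushing and pulling.

\head{Lemma 9.} {\em Let $1\le m<n$, and suppose that the pair is invariant under all permutations of $[m]$, but not under all permutations of $[m+1]$. Put $u=w_{m+1}$ and $\rho_k=e_{k+1}(m)/(u\,e_k(m))$. Then $r\le m\le n-2$, and there are $i,j\ge0$ with
$$i+j=m-r\qquad\mbox{and}\qquad\rho_i\rho_j<(1+1/w_n)^2.$$}

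\pf{Proof.} Let $R=\{m+2,\dots,n\}$. For $a\subseteq R$, consider the {\em fiber} $\cA(a)=\{c\subseteq[m+1]:c\cup a\in\cA\}$, and define $\cB(b)$ similarly. Put
$$\cU_k=\{c\subseteq[m+1]:|c|\le k\},\qquad\cC_k=\{c\subseteq[m+1]:|c\cap[m]|\le k\}.$$
A fiber is closed under taking subsets, shifted, and symmetric in $[m]$. So, if nonempty, it belongs to the chain
$$\cU_0\subset\cC_0\subset\cU_1\subset\dots\subset\cC_{m-1}\subset\cU_m\subset\cU_{m+1}.$$
Here $w(\cC_k\setminus\cU_k)=u\,e_k(m)$ and $w(\cU_{k+1}\setminus\cC_k)=e_{k+1}(m)$. By assumption, some fiber of $\cA$ equals $\cC_i$ with $0\le i<m$. If $R$ were empty, $n$ would be irrelevant. Hence $m\le n-2$. Put $j=m-r-i$.

Suppose that $\cA(a)=\cC_i$, $c\in\cU_{i+1}\setminus\cC_i$, $d\in\cB(b)$, and
$$|c\cup d|+|a\cup b|>n-r.$$
We claim that $j\ge0$, $\cB(b)=\cC_j$, and $d\in\cC_j\setminus\cU_j$.

For each $x\in c$, the set $c_x=c-x+(m+1)$ belongs to $\cA(a)$, so $|c_x\cup d|<|c\cup d|$. This forces $c\cap d=\emptyset$, $m+1\in d$, and $|c_x\cup d|+|a\cup b|=n-r$. We also have $a\cup b=R$. Otherwise, replacing $m+1$ in $c_x\cup a$ by an element of $R\setminus(a\cup b)$ would violate admissibility. It follows that $|c|+|d|=m+2-r$, that is, $|d|=j+1$. Thus $j\ge0$, $d\in\cC_j\setminus\cU_j$, and $\cB(b)\supseteq\cC_j$. Finally, the $(j+1)$-set $d-(m+1)+x$ is not in $\cB(b)$, since its union with $c_x$ is $c\cup d$. This proves the claim.

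As $\cA$ cannot be enlarged, such $b$ and $d$ do exist. So $m\ge r$, and $\cC_j$ occurs as a fiber of $\cB$. By the claim, the pair stays admissible if we change every fiber $\cC_i$ of $\cA$ to $\cU_{i+1}$, and every fiber $\cC_j$ of $\cB$ to $\cU_j$. Symmetrically, we may change these fibers to $\cU_i$ and $\cU_{j+1}$, respectively. Let $\alpha>0$ be the fraction of its weight that $\cA$ loses in the second modification, and let $\beta>0$ be the fraction that $\cB$ loses in the first. Multiplying the inequalities (\ref{exch}), we get
$$\rho_i\rho_j(1-\alpha)(1-\beta)\le1.$$

Every lost set contains $m+1$. By shiftedness, the members containing $m+1$ weigh no more in total than those containing $n$. By Lemma~8, the latter carry at most a $1/(1+w_n)$ fraction of the weight of their family. Thus $\alpha,\beta\le1/(1+w_n)$.

It remains to exclude equality in both bounds. Equality for $\alpha$ requires that every member of $\cA$ containing $m+1$ is lost, in particular $\{m+1\}$. Then $i=0$ and $\cA(\emptyset)=\cC_0$, so no member of $\cA$ meets $[m]$. If the same holds for $\cB$, then $m=r$. By optimality, both families then consist of all subsets of $[n]\setminus[r]$, and $n$ is irrelevant, a contradiction. \qed

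\medskip
The following lemma gives a bound in the opposite direction. Its proof iterates the one-coordinate computation of~\cite{Mo,PT}, in the manner of Talagrand's inequalities for product spaces~\cite{Ta}.

\head{Lemma 10.} {\em Let $M=r+2h<n$ with $h\ge0$, and suppose that the pair is invariant under all permutations of $[M-1]$. Then $E_{h+1}(M)\ge w_{M+1}^2E_h(M)$.}

\pf{Proof.} Write $E_k=E_k(M)$ and $\kappa=E_{h+1}/E_h>1$. Assume that $\kappa<w_{M+1}^2$. By log-concavity, $E_k\le E_h\kappa^{k-h}$ for every $k\ge0$. Let $R=\{M+1,\dots,n-1\}$, which may be empty. For $a,b\subseteq R$, let $F(a)$ and $G(b)$ be the weights of the fibers $\{c\subseteq[M]:c\cup a\in\cA\}$ and $\{d\subseteq[M]:d\cup b\in\cB\}$. We first show that, with $Z=\kappa E_h^2$,
\begin{equation}\label{fiber}
F(a)G(b)\le Z\kappa^{|R\setminus(a\cup b)|}\qquad\mbox{for all }a,b\subseteq R.
\end{equation}

We may assume that both fibers are nonempty. Let $k$ and $l$ be the largest sizes of their members, and let $s=1+|R\setminus(a\cup b)|$. Suppose that $k+l>2h+s$, and choose members $c,d$ with $|c|+|d|=2h+s+1$. Exactly $s$ elements greater than $M$ lie outside $a\cup b$. Shift $s$ elements taken from $c$ and $d$ to these positions, one to each, starting with $M\in c$ if $c$ contains $M$. The remaining two subsets of $[M]$ have total size $2h+1\le M-1$, and at most one of them contains $M$. By the symmetry in $[M-1]$, we can make them disjoint. We obtain members of $\cA$ and $\cB$ whose union has size $(n-M)+2h+1=n-r+1$, a contradiction. So $k+l\le2h+s$, and $F(a)G(b)\le E_kE_l\le E_h^2\kappa^s$. This is (\ref{fiber}).

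We now sum out the elements $x\in R$ one at a time. For $a,b\subseteq R-x$, write
$$F_0=F(a),\quad F_1=F(a+x),\quad G_0=G(b),\quad G_1=G(b+x),$$
and let $Y=Z\kappa^{|(R-x)\setminus(a\cup b)|}$. Then $F_0G_0=\gamma Y$ with $\gamma\le\kappa<w_x^2$, while $F_0G_1$, $F_1G_0$, and $F_1G_1$ are at most $Y$. We have
$$(F_0+w_xF_1)(G_0+w_xG_1)\le(1+w_x)^2Y.$$
This is clear if $\gamma\le1$. Otherwise $F_1G_1=(F_0G_1)(F_1G_0)/(F_0G_0)\le Y/\gamma$, and we use $\gamma+w_x^2/\gamma\le1+w_x^2$. Thus (\ref{fiber}) holds on $R-x$ for the summed functions, with $(1+w_x)^2Z$ in place of $Z$. In the end we get
$$w(\cA^0)w(\cB^0)\le\kappa E_h^2\prod_{x\in R}(1+w_x)^2.$$
By Lemma~8, $w(\cA)\le(1+1/w_n)w(\cA^0)$, and similarly for $\cB$. Therefore,
$$w(\cA)w(\cB)\le\frac{\kappa}{w_n^2}\,E_h^2\prod_{x>M}(1+w_x)^2<E_h^2\prod_{x>M}(1+w_x)^2.$$
The last expression is attained by the ball pair on $[M]$ with both radii $h$, contradicting optimality. \qed

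\medskip
Lemma~10 concerns the middle indices, whereas $i$ and $j$ in Lemma~9 may be far apart. The next lemma bridges this gap. The monotonicity of $D_{k+1}/D_k$ in its proof is a special case of a theorem of Khare and Tao on ratios of Schur polynomials~\cite{KT}; we check it directly.

\head{Lemma 11.} {\em Let $m<n$, and define $\rho_k$ as in Lemma~9. Suppose that $0\le i\le i'\le j'\le j<m$ and $i+j=i'+j'$. If $\rho_{i'}\rho_{j'}\ge1$, then $\rho_i\rho_j\ge\rho_{i'}\rho_{j'}$.}

\pf{Proof.} For $0\le k\le m+1$, choose a $k$-subset of $[m+1]$ with probability proportional to its weight. Let $\pi_x(k)$ be the probability that it contains $x$. We show that $\pi=\pi_{m+1}$ is concave in $k$.

Let $g_k$ be the elementary symmetric polynomials of the $m$ weights other than $w_x$, and put $D_k^x=g_k^2-g_{k-1}g_{k+1}$. This is positive for $0\le k\le m$. From $\pi_x(k)=w_xg_{k-1}/(g_k+w_xg_{k-1})$ we obtain
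$$\pi_x(k+1)-\pi_x(k)=\frac{w_xD_k^x}{e_k(m+1)\,e_{k+1}(m+1)}.$$
These differences sum to $1$ over $x\in[m+1]$. Hence
\begin{equation}\label{incr}
\frac1{\pi(k+1)-\pi(k)}=1+\sum_{x\le m}\frac{w_x}{u}\cdot\frac{D_k^x}{D_k^{m+1}}.
\end{equation}
Fix $x\le m$. Let $f_k$ be the elementary symmetric polynomials of the $m-1$ weights other than $w_x$ and $w_{m+1}$, with $f_k=0$ for $k<0$. Set
$$P_k=f_k^2-f_{k-1}f_{k+1},\quad Q_k=f_{k-1}f_k-f_{k-2}f_{k+1},\quad D_k(\xi)=P_k+Q_k\xi+P_{k-1}\xi^2.$$
Then $D_k^x=D_k(u)$ and $D_k^{m+1}=D_k(w_x)$. Expanding both sides shows that
$$D_{k+1}'D_k-D_{k+1}D_k'=(f_{k+1}+2f_k\xi+f_{k-1}\xi^2)
\det\begin{pmatrix}f_k&f_{k+1}&f_{k+2}\\f_{k-1}&f_k&f_{k+1}\\f_{k-2}&f_{k-1}&f_k\end{pmatrix}.$$
By the dual Jacobi-Trudi identity~\cite[I.3]{Ma}, the determinant is the Schur polynomial of the partition with $k$ parts equal to $3$, so it is nonnegative. Thus $D_{k+1}(\xi)/D_k(\xi)$ is nondecreasing in $\xi>0$ for $0\le k<m$. Since $u\ge w_x$, every term of (\ref{incr}) is nondecreasing in $k$, and $\pi$ is concave.

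For $k\ge1$, the sequence $\pi(k)$ is positive and concave, hence also log-concave. We have $\pi(k+1)=1/(1+\rho_k)$, so
$$\rho_i\rho_j=1+\frac{1-\pi(i+1)-\pi(j+1)}{\pi(i+1)\,\pi(j+1)}.$$
For $(i',j')$, the numerator is nonnegative by assumption. Passing to $(i,j)$ does not decrease the numerator and does not increase the denominator. \qed

\pf{Proof of Theorem 4.} By Lemma~6, it suffices to show that every optimal pair is a ball pair. We use induction on $n$. For $n=r$, both families are $\{\emptyset\}$. The case $w_n=1$ is Lemma~12 in the next section, so assume $w_n\ge2$. By Lemma~7, we may assume that the pair is shifted. If $n$ is irrelevant, deleting it leaves an optimal pair on $[n-1]$, and the induction hypothesis applies. So let $n$ be relevant.

Let $m$ be the largest number such that the pair is invariant under all permutations of $[m]$. If $m=n$, we have a ball pair on $[n]$. Suppose that $m<n$. Lemma~9 gives $r\le m\le n-2$ and indices $i\le j$ with $i+j=m-r$ and
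\begin{equation}\label{small}
\rho_i\rho_j<(1+1/w_n)^2.
\end{equation}
Write $e_k=e_k(m)$ and $u=w_{m+1}$. We reach a contradiction in each of three cases.

\smallskip\noindent
{\bf Case 1:} $u\ge2$ and $m=r+2h$. Lemma~10 with $M=m$ gives
$$e_{h+1}\ge(u^2-1)E_h(m)\ge(u+1)e_h.$$
So $\rho_h\ge1+1/u$. By Lemma~11, $\rho_i\rho_j\ge(1+1/u)^2$. This contradicts (\ref{small}), as $u\le w_n$.

\smallskip\noindent
{\bf Case 2:} $u\ge2$ and $m=r+2h-1$. Here $h\ge1$. Lemma~10 with $M=m+1$, together with $w_{m+2}\ge u$, gives
$$e_{h+1}+ue_h\ge(u^2-1)E_h(m+1)\ge(u+1)\big(e_h+(u+1)e_{h-1}\big).$$
So $\rho_{h-1}\rho_h=e_{h+1}/(u^2e_{h-1})\ge(1+1/u)^2$. Again Lemma~11 contradicts (\ref{small}).

\smallskip\noindent
{\bf Case 3:} $u=1$. Now $w_1=\dots=w_{m+1}=1$. From $w_n\ge2$ and (\ref{count}),
$$2(m+2-r)+(n-m-2)w_n\le\frac{n-r}2\,w_n^2\le m+2+(n-m-2)w_n.$$
Hence $m\le2r-2$, so that $i,j\le r-2$. It follows that
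$$\rho_i\rho_j=\frac{(m-i)(m-j)}{(i+1)(j+1)}=\frac{i+r}{i+1}\cdot\frac{j+r}{j+1}\ge4,$$
while the right-hand side of (\ref{small}) is at most $9/4$. \qed

\section{When all weights are equal to 1}

The case left aside above is due to Matsumoto and Tokushige~\cite{MT}. Since we need the cases of equality in exactly the following form, we include a proof. It combines a classical compression (see~\cite{AK05}) with the eigenvalue method.

\head{Lemma 12.} {\em If all weights are $1$, every optimal pair is a ball pair.}

\pf{Proof.} By {\em compressions} we mean the operations $\sigma_{U,V}$ with $|U|=|V|+1$. Starting from an optimal pair, repeatedly apply to both families a compression that changes one of them, always with $|V|$ as small as possible. The sum of the sizes of the members decreases, so the process stops.

\smallskip\noindent
{\em Each step preserves admissibility, and hence optimality.} Let $a\in\cA$ move to $a'$. If $b\in\cB$ also moves, the union gets smaller. Suppose that $b$ stays.

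If $U\subseteq b$, put $V'=V\setminus b$ and choose $U'\subseteq U$ of size $|V'|+1$. Then $b''=(b\setminus U')\cup V'$ lies in $\cB$: for $V'\ne V$ by the minimality of $|V|$, and for $V'=V$ because $b$ stays. We have $a'\cup b=a\cup b''$.

If $U\cap b=\emptyset$, then $|a'\cup b|\le|a\cup b|$. In the remaining case, put $U'=U\cap b$ and choose $V'\subset V$ of size $|U'|-1$. By minimality, $a''=(a\setminus U')\cup V'\in\cA$. We get $a'$ from $a''$ by deleting $|U\setminus b|$ elements outside $b$ and adding equally many elements. Thus $|a'\cup b|\le|a''\cup b|$.

\smallskip\noindent
{\em The final pair is a ball pair.} In this pair, every set smaller than a member of $\cA$ belongs to $\cA$. If $\cA$ consists of all sets up to some size, we are done. Otherwise, for some $K,L\ge1$ with $K+L=n-r+1<n$, the family $\cA$ consists of all sets of size less than $K$ and a fraction $\alpha\in(0,1)$ of the $K$-sets. Likewise, $\cB$ consists of all sets of size less than $L$ and a fraction $\beta\in(0,1)$ of the $L$-sets. Each of these $K$-sets meets each of these $L$-sets. Assume that $K\ge L$.

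Let $N$ be the operator that averages a function on $L$-sets over the $L$-sets disjoint from a given $K$-set. With respect to the uniform probability measures, its nonzero singular values are well known to be $\lambda_0,\dots,\lambda_L$, where
$$\lambda_j^2=\prod_{s=0}^{j-1}\frac{(K-s)(L-s)}{(n-K-s)(n-L-s)}.$$
Only the constants correspond to $\lambda_0=1$, and for $K=L$ the eigenvalues are $(-1)^j\lambda_j$. (Apply $N$ to the functions $b\mapsto\prod_{s=1}^j([x_s\in b]-[y_s\in b])$, with all $x_s,y_s$ distinct, which span the eigenspaces of the Johnson scheme; see~\cite{GM}.) The $\lambda_j$ are strictly decreasing. Put $\gamma=\lambda_1^2$. Let $f$ and $g$ be the indicator functions of the two top layers, minus their means. Then
\begin{equation}\label{eig}
\alpha\beta=-\langle f,Ng\rangle\le\sqrt{\gamma\,\alpha(1-\alpha)\beta(1-\beta)}.
\end{equation}
With $z=\alpha/(1-\alpha)$, this says that $\beta/(1-\beta)\le\gamma/z$. Writing $e_k=e_k(n)$ and $E_k=E_k(n)$, we obtain
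$$|\cA|\cdot|\cB|\le\Phi(z):=\frac{(E_{K-1}+E_Kz)(E_{L-1}z+\gamma E_L)}{(1+z)(z+\gamma)}.$$
On the other hand, $|\cA|\cdot|\cB|\ge E_{K-1}E_L$, by comparison with a ball pair on $[n]$.

Suppose that $K>L$. By log-concavity, $E_KE_{L-1}\le E_{K-1}E_L$, and
$$\gamma\frac{e_K}{E_{K-1}}=\gamma\,\frac{n-K+1}{K}\cdot\frac{e_{K-1}}{E_{K-1}}\le\frac{L}{n-K}\cdot\frac{e_L}{E_L}<\frac{e_L}{E_L}.$$
The latter inequality is equivalent to $E_{K-1}E_{L-1}+\gamma E_KE_L<(1+\gamma)E_{K-1}E_L$. Comparing the coefficients of the numerator and the denominator of $\Phi$, we find $\Phi(z)<E_{K-1}E_L$, a contradiction.

So $K=L$. Then $\Phi(z)=E_{K-1}E_K+\Delta z/((1+z)(z+\gamma))$ for a constant $\Delta$, which must be nonnegative. Thus
$$\Phi(z)\le\Phi(\sqrt\gamma)=\Big(E_{K-1}+\binom{n-1}{K-1}\Big)^2.$$
This value is attained by the ball pair on $[n-1]$ with both radii $K-1$. Hence equality holds in (\ref{eig}). This forces $Ng=-\lambda_1g$, and $f$ to be a positive multiple of $g$. So the top layers coincide, and $\alpha=\beta=K/n$. They form an intersecting family of $\binom{n-1}{K-1}$ sets of size $K<n/2$. By the case of equality in the Erd\H os-Ko-Rado theorem (see~\cite{GM}), it consists of all $K$-sets through one point. We have a ball pair on the other $n-1$ points.

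\smallskip\noindent
{\em No compression was actually applied.} Otherwise the last one, $\sigma_{U,V}$, turns an optimal pair $(\cA,\cB)$ into an optimal ball pair $(\cA',\cB')$, say on $T$ with radii $k,l$. By $(*)$, $|T|\ge n-1$. Also $V\ne\emptyset$, as optimal families are closed under taking subsets. Assume that $a\in\cA$ moved to $a'\notin\cA$.

A member of $\cA'$ that meets $U$ or misses an element of $V$ lies in $\cA$, and similarly for $\cB'$. For $x\in U$ we have $a'+x\notin\cA$, and therefore $a'+x\notin\cA'$. So $U\subseteq T$ and $|a'\cap T|=k$, whence $|a\cap T|=k+1+|V\setminus T|$. Choose $y\in V$, outside $T$ if possible. The set $T\setminus(a+y)$ has $l+r-2\ge l$ elements. Let $b$ consist of $l$ of them together with $[n]\setminus(T+y)$. Then $b\in\cB'$ and $y\notin b$, so $b\in\cB$. But $|a\cup b|=n-r+1$, a contradiction. \qed

\section{Back to vectors: Proofs of Theorem~2 and the corollaries}

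For $i\in[n]$ and $1<j\le p_i$, let $\phi_{i,j}$ be the operation that changes the $i$th coordinate of each member of a family from $j$ to $1$, unless the resulting vector is already a member. It preserves sizes and, applied to both families, the property of being $r$-cross-intersecting; see~\cite[proof of Lemma~10]{PT}. The following lemma extends the connectivity argument of that proof to size vectors with binary coordinates.

\head{Lemma 13.} {\em Let $(A,B)$ be $r$-cross-intersecting, and suppose that $\phi_{i,j}$ turns it into a standard or twisted pair $(A',B')$ of a best order $t$. Then $(A,B)$ is also a standard or twisted pair of order $t$.}

\pf{Proof.} For a vector $v$ on the coordinates other than $i$, its {\em line} in a family is the set of values at $i$ that complete $v$ to a member. The operation changes only the lines containing $j$ but not $1$, and it leaves no such line. Every line of $A'$ or $B'$ is empty, full, or a singleton. Call $v$ {\em $A$-critical} if its line in $A'$ is $\{1\}$. Its line in $A$ is then $\{1\}$ or $\{j\}$, and we call this value the {\em color} of $v$. All other lines are the same in $A$ and $A'$. Define $B$-critical vectors and their colors likewise.

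Join an $A$-critical and a $B$-critical vector if they agree in exactly $r-1$ coordinates. Joined vectors have the same color. If all colors coincide, or there are no critical vectors, we are done: $(A,B)$ is $(A',B')$, possibly with the symbols $1$ and $j$ interchanged in coordinate $i$.

\smallskip\noindent
{\bf Case 1:} $(A',B')$ is a ball pair on $T$, with center $c$ and radii $k,l$. We may assume that $i\in T$ and $c_i=1$. Let the {\em error set} of $v$ be $\{s\in T-i:v_s\ne c_s\}$. The critical vectors are those whose error sets have size $k$ and $l$, respectively. Two of them are joined if their error sets are disjoint and they differ in all coordinates outside $T$.

If no coordinate outside $T$ is binary, two critical vectors on the same side with the same error set have a common neighbor. So the color depends only on the side and the error set. It is constant, because the bipartite Kneser graph on $T-i$ is connected.

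Otherwise, by $(*)$, there is exactly one binary coordinate $z\notin T$, all coordinates in $T$ are binary, and $k=l$. Fix $s\in\{1,2\}$. The same argument shows that the $A$-critical vectors with $v_z=s$ and the $B$-critical vectors with $v_z\ne s$ all share one color. If the colors for $s=1$ and $s=2$ differ, then $(A,B)$ is a twisted pair with $y=i$ and $T'=T-i$.

\smallskip\noindent
{\bf Case 2:} $(A',B')$ is a twisted pair, given by $T',y,z,c$ and $t=r+2h$, say in the order displayed in the introduction. We have $i\notin\{y,z\}$, since otherwise $\{2\}$ would occur as a line. So we may assume that $i\in T'$ and $c_i=1$. Let the error set of $v$ consist of all $s\in T'-i$ with $v_s\ne c_s$, and of an extra symbol $\star$ if $v_y\ne v_z$ (on the side of $A$) or $v_y=v_z$ (on the side of $B$). The critical vectors are those with error sets of size $h$, in a ground set of size $2h+r-1$.

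Consider critical vectors on opposite sides that have disjoint error sets and differ in all non-binary coordinates. If neither error set contains $\star$, they are joined. If one does, they are joined provided that they differ at both $y$ and $z$, which can be arranged. Thus a critical vector with error set $D$ has a neighbor with any prescribed error set of size $h$ disjoint from $D$.

If $\star\notin D$, then two vectors on the same side with error set $D$ have a common neighbor, whose error set we choose disjoint from $D+\star$. So they have the same color. If $\star\in D$, they have neighbors with a common error set avoiding $\star$, so again they have the same color. Connectivity of the bipartite Kneser graph now shows that all colors coincide. \qed

\pf{Proof of Theorem 2.} Put $w_i=p_i-1$ and $\supp(x)=\{i:x_i\ne1\}$. Exactly $w(a)$ vectors have support $a$. So every admissible pair $(\cA,\cB)$ yields an $r$-cross-intersecting pair of sizes $w(\cA)$ and $w(\cB)$, by taking all vectors with supports in $\cA$ and in $\cB$.

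Start with any maximal pair, and apply the operations $\phi_{i,j}$ until none of them changes either family. This happens after finitely many steps, as the sum of all entries decreases. Let $(A,B)$ be the resulting maximal pair, and let $\cA,\cB$ be the families of supports of its members. Take $x\in A$ and $y\in B$, and reset to $1$ the coordinates of $x$ in $\supp(y)$. The new vector lies in $A$, and it differs from $y$ exactly on $\supp(x)\cup\supp(y)$. Hence $(\cA,\cB)$ is admissible.

We have $|A|\le w(\cA)$ and $|B|\le w(\cB)$. By maximality, both are equalities and $(\cA,\cB)$ is optimal. Theorem~4 shows that $(A,B)$ is a standard pair of a best order, centered at $(1,\dots,1)$. This proves the bound. Applying Lemma~13 to the steps in reverse order, we see that the original pair is standard or twisted of a best order. Conversely, all such pairs attain the bound.

Standard pairs consist of balls, and twisted pairs exist only if there are binary coordinates. This gives Conjecture~1 for $r\ge2$; for $r=1$ it is~\cite[Theorem~1]{PT}. \qed

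\pf{Proof of Corollaries 3 and 5.} Let all weights be equal to $v\ge2$, so that $V_t$ makes sense for every $t\ge r$. Put $h=\lfloor(r-1)/(v-1)\rfloor$. By (\ref{sign}), the sequence $V_r,V_{r+2},V_{r+4},\dots$ strictly increases up to $V_{r+2h}$ and strictly decreases afterwards, with one exception: $V_{r+2h-2}=V_{r+2h}$ if $(r-1)/(v-1)$ is an integer. By part~3 of Lemma~6, every $V_t$ with $t-r$ odd is smaller than one of its two neighbors.

Corollary~3 now follows from Theorem~2 with $v=q-1$. For Corollary~5, apply Theorem~4 with $v=(1-\theta)/\theta$ to the families of complements of the members of $\mathcal F$ and $\mathcal G$. These form an admissible pair with weights $(1+v)^n\mu_\theta(\mathcal F)$ and $(1+v)^n\mu_\theta(\mathcal G)$. Hence $\mu_\theta(\mathcal F)\mu_\theta(\mathcal G)\le V_{r+2h}$, as claimed. \qed

\end{document}
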